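\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\title{Wigner transforms with discrete support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every dimension, all tempered distributions whose Wigner
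transform has uniformly discrete support. They are the metaplectic images of
generalized Dirac combs. Boggiatto, Fern\'andez, Galbis and Oliaro had treated
Wigner transforms that are measures on a product of two uniformly discrete
sets. Our conclusion persists when the support is only discrete, provided the
coefficients have tempered growth or the support lies in a product of two
discrete sets. An example shows that discreteness alone is not enough. The
results hold for pairs of distributions and extend to matrix-Wigner transforms.
\end{abstract}

\section{Introduction}

A measure $\mu\in\cS'(\R^d)$ is called crystalline if $\mu$ and $\widehat\mu$
are both sums of point masses on discrete sets, and a Fourier quasicrystal if
moreover $|\mu|$ and $|\widehat\mu|$ are tempered. Throughout, \emph{discrete}
means without accumulation points. Poisson's formula supplies the periodic
examples
\begin{equation}\label{eq:comb}
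\mu=\sum_{j=1}^N P_j(x)\sum_{\lambda\in L+\theta_j}\delta_\lambda ,
\end{equation}
with $L$ a lattice and $P_j$ trigonometric polynomials. They form the space
$\cC(L)$ spanned by the time-frequency shifts of
$\sum_{\lambda\in L}\delta_\lambda$. We write $\cC^*(L)$ for the larger space
spanned by the time-frequency shifts of
$\sum_{\lambda\in L}\lambda^\alpha\delta_\lambda^{(\beta)}$,
$\alpha,\beta\in\mathbb N_0^d$.

Lev and Olevskii \cite{LO} showed that a crystalline measure with uniformly
discrete (u.d.) support and spectrum has the form \eqref{eq:comb} if $d=1$ or
$\mu\ge0$; see \cite{LR} for distributions on the line. This fails for signed
measures when $d>1$ \cite{Fav}. It also fails on the line if the two sets are
only discrete \cite{LO2,Kol}, even for positive Fourier quasicrystals
\cite{KS}.

Boggiatto, Fern\'andez, Galbis and Oliaro proposed to impose a single condition
on the Wigner transform $W(\mu)$ instead. By \cite[Theorem 1]{BFGO}, if
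$W(\mu)$ is a measure supported in $A\times B$ with $A,B\subset\R^d$ u.d., then
$\mu$ and $\widehat\mu$ are measures supported in $A$ and $B$. For $d=1$ this
gives \eqref{eq:comb}, through \cite{LO}. In \cite{BFGO2} they treat other
quadratic representations. For the ambiguity function they allow $A$ and $B$ to
be discrete, and they reach \eqref{eq:comb} in any dimension when one of the
two sets is u.d. All these results need the product structure. As observed in
\cite{BFGO}, their conclusion is false without it: a fractional Fourier
transform of a Dirac comb may have support $\R$, although its Wigner transform
lives on a lattice.

We show that metaplectic operators are the only obstruction.

\begin{theorem}\label{th:main}
For nonzero $\mu,\nu\in\cS'(\R^d)$ the following are equivalent.
\begin{itemize}
\item[(i)] The support of $W(\mu,\nu)$ is u.d.
\item[(ii)] There are a discrete set $\Lambda\subset\R^{2d}$ and $N\ge0$ such
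that
\[
W(\mu,\nu)=\sum_{\lambda\in\Lambda}\sum_{|\alpha|\le N}
c_\lambda^\alpha\delta_\lambda^{(\alpha)},\qquad
\sum_{\lambda\in\Lambda}\sum_{|\alpha|\le N}
|c_\lambda^\alpha|(1+|\lambda|)^{-N}<\infty .
\]
\item[(iii)] The support of $W(\mu,\nu)$ lies in finitely many cosets of a
lattice.
\item[(iv)] There is a metaplectic operator $U$ with
$U\mu,U\nu\in\cC^*(\Z^d)$.
\end{itemize}
In that case $W(\mu,\nu)$ is a measure if and only if $U\mu,U\nu\in\cC(\Z^d)$,
and its masses are then bounded. If $\mu,\nu$ belong to the modulation space
$M^\infty$, then (i)--(iv) hold as soon as $W(\mu,\nu)$ has discrete support.
\end{theorem}

Condition (ii) puts no separation or density restriction on $\Lambda$. For
measures it is the growth condition in the definition of a Fourier
quasicrystal, so the examples of \cite{KS} have no counterpart for the Wigner
transform. In the product setting of \cite{BFGO} no growth condition is needed.

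\begin{theorem}\label{th:product}
Let $\mu,\nu\in\cS'(\R^d)$ be nonzero. The support of $W(\mu,\nu)$ lies in a
product of two discrete subsets of $\R^d$ if and only if $\mu,\nu\in\cC^*(L)$
for some lattice $L\subset\R^d$. In that case $W(\mu,\nu)$ is a measure if and
only if $\mu,\nu\in\cC(L)$.
\end{theorem}

In particular, the hypothesis of \cite[Theorem 1]{BFGO} is equivalent to
\eqref{eq:comb} in every dimension. One might now expect that discreteness of
the support always implies (iv). This is false.

\begin{theorem}\label{th:example}
For every $d\ge1$ there is $\mu\in\cS'(\R^d)$ such that $W(\mu)$ is a measure
whose support is discrete but not u.d.
\end{theorem}

The three theorems are proved in Sections \ref{sec:main}, \ref{sec:product} and
\ref{sec:example}, and Section \ref{sec:matrix} transfers the first two to
matrix-Wigner transforms. For Theorem \ref{th:main} we deal with measures first
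and then reduce the general case to that one.

The first part of the proof has the same outline as the recent work of Alon and
Kummer \cite{AK} on crystalline measures with u.d.\ support. One gets finite
generation by twisting with characters, finite relations by counting
dimensions, and then a cone condition. Here no u.d.\ set is available, and we
use instead that $\mu\otimes\overline\nu$ has rank one. The step that forces
periodicity is a convexity argument with Ronkin's function (see \cite{PR} for
this function). The proof of Theorem \ref{th:example} adapts the idea, used in
\cite{LO2,Kol}, of adding up measures with longer and longer gaps.

\section{Notation}

The pairing $\langle\cdot,\cdot\rangle$ is conjugate-linear in the second
entry, $\widehat f(\omega)=\cF f(\omega)=\int f(t)e^{-2\pi i\omega\cdot t}dt$,
and $B_r$ is the open ball of radius $r$ about $0$. A set is u.d.\ if the
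distances between its points are bounded below. Lattices have full rank. For
$z=(x,\omega)$ and $z'=(x',\omega')$ in $\R^{2d}$ put
\[
[z,z']=\omega\cdot x'-x\cdot\omega',\qquad
\rho(z)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),
\]
so that $\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')$. The cross-Wigner transform
\[
W(\mu,\nu)(x,\omega)=\int_{\R^d}\mu(x+\tfrac t2)\,
\overline{\nu(x-\tfrac t2)}\,e^{-2\pi i\omega\cdot t}\,dt
\]
is defined for $\mu,\nu\in\cS'(\R^d)$ as a partial Fourier transform, and
$W(\mu)=W(\mu,\mu)$. It is zero only if $\mu=0$ or $\nu=0$. We use the
following standard facts \cite{Fol,Gro}. First,
$W(\nu,\mu)=\overline{W(\mu,\nu)}$ and
\begin{equation}\label{eq:cov}
W(\rho(u)\mu,\rho(-v)\nu)(z)
=e^{\pi i[u,v]}e^{2\pi i[u+v,z]}\,W(\mu,\nu)\big(z-\tfrac{u-v}2\big).
\end{equation}
Second, each symplectic matrix $S$ has a metaplectic operator $U$, an
automorphism of $\cS'(\R^d)$ with $U\rho(z)U^{-1}=\rho(Sz)$ and
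$W(U\mu,U\nu)=W(\mu,\nu)\circ S^{-1}$. Up to constants, linear changes of
variable and $\cF$ are metaplectic, and
$W(\widehat\mu,\widehat\nu)(x,\omega)=W(\mu,\nu)(-\omega,x)$. Third, for open
$O\subset\R^d$,
\begin{equation}\label{eq:supp}
W(\mu,\nu)=0\text{ on }O\times\R^d\iff
O\cap\tfrac12(\supp\mu+\supp\nu)=\emptyset .
\end{equation}

For $F\in\cS'(\R^{2d})$ and $f,h\in\cS(\R^d)$ let
$Q_F(f,h)=\langle F,W(f,h)\rangle$. Moyal's formula reads
$Q_{W(\mu,\nu)}(f,h)=\langle\mu,f\rangle\langle h,\nu\rangle$. We call $F$
\emph{decomposable} if
\begin{equation}\label{eq:rank}
Q_F(f,h)\,Q_F(f',h')=Q_F(f,h')\,Q_F(f',h)\qquad\text{for all }f,f',h,h'.
\end{equation}
Cross-Wigner transforms are decomposable. So are their modulations, by
\eqref{eq:cov} with $u=v$, and the property passes to weak limits.

Let $\varphi(t)=2^{-d/4}e^{-\pi|t|^2}$, so that
$W(\varphi)(z)=g(z):=e^{-2\pi|z|^2}$. We set
\begin{equation}\label{eq:K}
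K_F(u,v)=Q_F(\rho(u)\varphi,\rho(-v)\varphi)
=e^{-\pi i[u,v]}\big\langle F,\,e^{2\pi i[u+v,\cdot]}
g\big(\cdot-\tfrac{u-v}2\big)\big\rangle
\end{equation}
and
\[
\|F\|_r=\sup_{|u-v|\le r}|K_F(u,v)|
=\sup_{|y|\le r/2}\big\|\cF\big(g(\cdot-y)F\big)\big\|_\infty .
\]
Note that $\|F\|_r=0$ implies $F=0$. The space $M^\infty$ consists of the
distributions whose short-time Fourier transform with Gaussian window is
bounded. The same then holds for every Schwartz window \cite[Chapter 11]{Gro}.

Finally, we recall \cite[Lemma 2]{BFGO} in the form given by its proof. If $m$
has u.d.\ support $T$ and
$|\langle m,f\rangle|\le C\max_{|\alpha|\le N}\sup_x(1+|x|)^N|f^{(\alpha)}(x)|$
for all Schwartz functions $f$, then
\begin{equation}\label{eq:ud}
m=\sum_{t\in T}\sum_{|\alpha|\le N}c_t^\alpha\delta_t^{(\alpha)},\qquad
\sup_{t,\alpha}|c_t^\alpha|(1+|t|)^{-N}<\infty .
\end{equation}

\section{The proof of Theorem \ref{th:main}}\label{sec:main}

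We begin with an algebraic description of the combs. Given a lattice
$\cL\subset\R^{2d}$, we say that $\mu$ is \emph{$\cL$-finite} if the span
$V_\mu$ of $\{\rho(\gamma)\mu:\gamma\in\cL\}$ has finite dimension. These
distributions form a vector space that is invariant under every $\rho(z)$. It
does not change when $\cL$ is replaced by a commensurable lattice. If
$e_1,\dots,e_{2d}$ is the standard basis, the operators $\rho_j=\rho(e_j)$
commute. Thus $\mu$ is $\Z^{2d}$-finite exactly when, for each $j$, a nonzero
polynomial in $\rho_j$ annihilates it.

\begin{lemma}\label{lem:alg}
\begin{itemize}
\item[(a)] If there is a nonzero $\cL$-finite distribution, then $S\cL$ is
commensurable with $\Z^{2d}$ for some symplectic matrix $S$.
\item[(b)] The space of $\Z^{2d}$-finite distributions is $\cC^*(\Z^d)$, and
the joint eigenvectors of the $\rho_j$ span $\cC(\Z^d)$.
\item[(c)] Let $\mu,\nu\in\cC^*(\Z^d)$ be nonzero. Then $W(\mu,\nu)$ is
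supported in finitely many cosets of $\frac12\Z^{2d}$. It is a measure if and
only if $\mu,\nu\in\cC(\Z^d)$, and its masses are then bounded.
\item[(d)] If $0\ne\nu\in\cC^*(\Z^d)$, $\eta\in\cS'(\R^d)$ and $W(\eta,\nu)$
has discrete support, then $\eta\in\cC^*(\Z^d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k=\dim V_\mu\ge1$. Taking determinants on $V_\mu$ in
$\rho(\gamma)\rho(\gamma')=e^{2\pi i[\gamma,\gamma']}\rho(\gamma')\rho(\gamma)$
gives $k[\gamma,\gamma']\in\Z$ for $\gamma,\gamma'\in\cL$. So the rational span
of $\cL$ has a symplectic basis.

(b) The distribution $\sum_nn^\alpha\delta_n^{(\beta)}$ is annihilated by a
power of each $\rho_j-1$, which gives one inclusion. Conversely, a
$\Z^{2d}$-finite distribution is a sum of joint generalized eigenvectors $\eta$
of the $\rho_j$. The eigenvalues of a modulation on $\cS'$ have modulus one,
and by Fourier transform so do those of a translation. After a time-frequency
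shift we may therefore assume $(\rho_j-1)^k\eta=0$ for all $j$. The modulations
give $\eta=\sum_{n\in\Z^d}\sum_\beta a_\beta(n)\delta_n^{(\beta)}$ with all
$\beta_i<k$. The translations show that each $a_\beta$ is a polynomial of
degree less than $k$ in each variable. For $k=1$, $\eta$ is a multiple of
$\sum_n\delta_n$.

(c) By \eqref{eq:cov} with $u=v=ke_j$, the distributions
$e^{4\pi ik[e_j,z]}W(\mu,\nu)$, $k\in\Z$, span a space of finite dimension.
Hence each $e^{4\pi i[e_j,z]}$ takes finitely many values on the support, which
is the first claim. If $\mu,\nu\in\cC(\Z^d)$, then $W(\mu,\nu)$ is a measure
with bounded masses, by \eqref{eq:cov} and the formula
$W(\sum_n\delta_n)=2^{-d}\sum_{n,k\in\Z^d}(-1)^{n\cdot k}\delta_{(n/2,k/2)}$.

For the converse take a joint eigenvector $\nu_1\in V_\nu$, say
$\rho_j^{-1}\nu_1=b_j\nu_1$. By \eqref{eq:cov}, for every $\eta$ and every
polynomial $P$,
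\begin{equation}\label{eq:poly}
W(P(\rho_j)\eta,\nu_1)=P\big(b_je^{4\pi i[e_j,z]}\big)\,W(\eta,\nu_1).
\end{equation}
If $\mu\notin\cC(\Z^d)$, some $\rho_j$ is not diagonalizable on $V_\mu$. So
$(\rho_j-a)^2\eta=0\ne(\rho_j-a)\eta$ for some $\eta\in V_\mu$ and
$a\in\mathbb C$. With $h=b_je^{4\pi i[e_j,z]}-a$ we get
$h^2W(\eta,\nu_1)=0\ne hW(\eta,\nu_1)$. Then $W(\eta,\nu_1)$ is not a measure,
and by \eqref{eq:cov} neither is $W(\mu,\nu)$. The same applies to $\nu$.

(d) With $\nu_1$ as above, \eqref{eq:cov} shows that the support of
$W(\eta,\nu_1)$ is discrete and $\frac12\Z^{2d}$-periodic. So
$e^{4\pi i[e_j,z]}$ takes finitely many values on it. Since $W(\eta,\nu_1)$ has
finite order, the right side of \eqref{eq:poly} vanishes for some $P\ne0$.
Thus $P(\rho_j)\eta=0$.
\end{proof}

The core of Theorem \ref{th:main} is the following statement.

\begin{proposition}\label{prop:core}
Suppose that $F=W(\mu,\nu)\neq0$ has discrete support and that
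\begin{equation}\label{eq:B}
\widehat{\psi F}\in L^\infty\qquad\text{for every }\psi\in\cS(\R^{2d}).
\end{equation}
Then $U\mu,U\nu\in\cC^*(\Z^d)$ for some metaplectic operator $U$.
\end{proposition}

Condition \eqref{eq:B} holds if $F$ is a measure with $|F|$ tempered. It also
holds if $\mu,\nu\in M^\infty$, because then $K_F$ is bounded and so
$F\in M^\infty(\R^{2d})$.

Until the proposition is proved we assume its hypotheses. We write
$\Lambda=\supp F$ and let $\Gamma$ be the group generated by $\Lambda$. Fix
$\chi\in\cD(B_1)$ equal to $1$ near $0$, and put $\chi_R=\chi(\cdot/R)$. We
record three consequences of \eqref{eq:B}.

First, take $\psi$ isolating one point of $\Lambda$. As bounded polynomials are
constant, $F=\sum_{\lambda\in\Lambda}c_\lambda\delta_\lambda$ with
$c_\lambda\ne0$.

Second, by the Banach--Steinhaus theorem, $\|\widehat{\psi F}\|_\infty$ is a
continuous seminorm in $\psi$. So all $\|F\|_r$ are finite, and
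$\widehat{\psi F}$ is the uniform limit of the trigonometric polynomials
$\cF(\chi_R\psi F)$. It is thus almost periodic, with Fourier--Bohr
coefficients $c_\lambda\psi(\lambda)$. The choice $\psi=g(\cdot-\lambda)$ shows
that $c_\lambda$ grows at most polynomially. The choice $\psi=g$ shows that
$K_F(p,p)$ is a nonzero almost periodic function of $p$. Hence there are
$\sigma,r_0>0$ such that every ball of radius $r_0$ contains a point $p$ with
$|K_F(p,p)|\ge\sigma$. We call such points \emph{good}.

Third, let $\theta$ be a unitary character of the abstract group $\Gamma$, and
$\theta F=\sum\theta(\lambda)c_\lambda\delta_\lambda$. By Kronecker's theorem,
$\theta$ is a pointwise limit on $\Gamma$ of exponentials
$e^{2\pi iw_k\cdot z}$. The modulations of $F$ are equicontinuous on $\cS$, so
$e^{2\pi iw_k\cdot z}F\to\theta F$ in $\cS'$. Therefore $\theta F$ is
decomposable and $\|\theta F\|_r\le\|F\|_r$.

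\begin{lemma}\label{lem:unique}
There is $R>0$ with the following properties.
\begin{itemize}
\item[(a)] If $\eta$ is a finite linear combination of time-frequency shifts of
$\mu$ and $W(\eta,\nu)$ vanishes on a ball of radius $R$, then $\eta=0$.
\item[(b)] $\Gamma$ is generated by the finite set $\Lambda\cap B_R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r=3r_0$, $t=(1+r/2)\sqrt{2d}$ and $r'=2t$. We claim that, for some
$\varepsilon(R)\to0$ as $R\to\infty$,
\begin{equation}\label{eq:hole}
\|\Psi\|_r\le\varepsilon(R)\|\Psi\|_{r'}\qquad
\text{whenever $\Psi\in\cS'(\R^{2d})$ vanishes on $B_R$.}
\end{equation}
Indeed, $h=\sum_{j,\pm}g(\cdot\pm te_j)$ equals
$2e^{-2\pi t^2}g(z)\sum_j\cosh(4\pi tz_j)$. So $q_y=g(\cdot-y)/h$ and each of
its derivatives are $O(e^{-4\pi|z|})$, uniformly for $|y|\le r/2$. It follows
that $\|\cF((1-\chi_R)q_y)\|_1\to0$ uniformly in these $y$. Now \eqref{eq:hole}
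follows from
\[
g(\cdot-y)\Psi=(1-\chi_R)\,q_y\sum_{j,\pm}g(\cdot\pm te_j)\Psi .
\]

(a) By \eqref{eq:cov} we may assume that $\Psi=W(\eta,\nu)$ vanishes on $B_R$.
All its seminorms $\|\Psi\|_s$ are finite. Moyal's formula gives
$K_\Psi(u,v)K_F(p,p)=K_\Psi(u,p)K_F(p,v)$. Choosing $p$ good with
$|p-u|\le r_0$ we obtain
$\|\Psi\|_{r'}\le\sigma^{-1}\|F\|_{r'+r_0}\|\Psi\|_r$. By \eqref{eq:hole},
$\Psi=0$ once $\varepsilon(R)\|F\|_{r'+r_0}<\sigma$.

(b) It suffices to show that a character $\theta$ equal to $1$ on
$\Lambda\cap B_R$ is trivial. Let $\Psi=\theta F-F$. For large $R$,
\eqref{eq:hole} gives $\|\Psi\|_r\le2\varepsilon(R)\|F\|_{r'}\le\sigma/2$.
Given $|u-v|\le r'$, choose $u=p_0,p_1,\dots,p_k,p_{k+1}=v$ with
$|p_i-p_{i+1}|\le r$, with $p_1,\dots,p_k$ good and with $k\le r'/r_0$. By
\eqref{eq:rank}, both $K=K_F$ and $K=K_{\theta F}$ satisfy
\[
K(u,v)=\prod_{i=0}^kK(p_i,p_{i+1})\Big/\prod_{i=1}^kK(p_i,p_i).
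\]
In both cases the factors have modulus at most $\|F\|_r$, and those in the
denominator have modulus at least $\sigma/2$. Subtracting the two formulas
gives $\|\Psi\|_{r'}\le C\|\Psi\|_r$, with $C$ independent of $\theta$ and $R$.
For large $R$, \eqref{eq:hole} forces $\Psi=0$, that is, $\theta=1$.
\end{proof}

Thus $\Gamma\cong\Z^n$ for some $n$. We call a nonempty finite set
$E\subset\Gamma$ a \emph{relation} if no translate of $E$ meets $\Lambda$ in
exactly one point.

\begin{lemma}\label{lem:tube}
For every unit vector $\xi\in\R^{2d}$ and every $\varepsilon>0$ there is a
relation $E$ such that $E-E$ lies within distance $\varepsilon$ of the line
$\R\xi$.
\end{lemma}

\begin{proof}
Let $Z$ be a bounded open set within distance $\varepsilon/2$ of the line, of
volume $|Z|>2|B_R|$. The set $\Lambda_0=\Lambda\cap(Z+B_R)$ is finite, so a
large cube $Y$ in $\Gamma\cong\Z^n$ satisfies $\#(\Lambda_0-Y)\le2\#Y$. Put
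\[
E_y=Y\cap(y+Z),\qquad D_y=(\Lambda_0-Y)\cap(B_R-y).
\]
Then $\int\#E_y\,dy=\#Y\,|Z|>\#(\Lambda_0-Y)\,|B_R|=\int\#D_y\,dy$. Fix $y$
with $\#E_y>\#D_y$.

For $\gamma\in E_y$ the measure $W(\rho(-2\gamma)\mu,\nu)$ has support
$\Lambda-\gamma$, which meets $B_R-y$ only in points of $D_y$. So a nontrivial
combination $\sum_{\gamma\in E_y}a_\gamma W(\rho(-2\gamma)\mu,\nu)$ vanishes on
$B_R-y$. By Lemma \ref{lem:unique}(a) it vanishes everywhere. Let
$E=\{\gamma:a_\gamma\ne0\}$. No point can belong to exactly one of the sets
$\Lambda-\gamma$, $\gamma\in E$, so $E$ is a relation.
\end{proof}

Let $\cH=\operatorname{Hom}(\Gamma,\R)$. We identify it with Euclidean $\R^n$
by means of a basis of $\Gamma$. The next lemma uses only Lemma \ref{lem:tube}
and the discreteness of $\Lambda$.

\begin{lemma}\label{lem:cone}
Every $\ell\in\cH$ satisfies $\ell(\lambda)=O(1+|\lambda|)$ on $\Lambda$.
\end{lemma}

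\begin{proof}
Call $\ell$ generic if the group
$\Gamma_w=\{\gamma\in\Gamma:\ell(\gamma)=w\cdot\gamma\}$ is discrete for every
$w\in\R^{2d}$. A basis $(\gamma_j)$ of a non-discrete subgroup of $\Gamma$
satisfies a nontrivial real relation $\sum t_j\gamma_j=0$. If that subgroup is
some $\Gamma_w$, then $\ell$ lies in the hyperplane $\sum t_j\ell(\gamma_j)=0$
of $\cH$. Since $\Gamma$ has countably many subgroups, almost every $\ell$ is
generic, and every element of $\cH$ is a sum of two generic ones. So we fix a
generic $\ell$ and prove an upper bound.

For a finite set $E$ let $E^\xi$ be the subset where $z\mapsto\xi\cdot z$ is
minimal. Given a family $\cE_0$ of finite sets, a point $y$ of a set $X$ is
\emph{$\cE_0$-isolated} if a translate of some member of $\cE_0$ meets $X$
exactly in $y$. Let $H\subset\R^{2d}$ be a linear subspace. We prove two
statements by induction on $\dim H$. In both, $\cE$ is any family of nonempty
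finite subsets of $\Gamma\cap H$, and $X$ ranges over the discrete subsets of
$\Gamma\cap H$.

\begin{itemize}
\item[$(P_H)$] Suppose $\inf_{E\in\cE}\diam E^\xi=0$ for every unit $\xi\in H$.
Then there are a finite $\cE_0\subset\cE$ and $C,\varepsilon>0$ as follows. For
all $X$, $x\in X$ and unit $\xi\in H$, some $y\in X$ with $|y-x|\le C$ and
$\ell(y)\ge\ell(x)-C$ is $\cE_0$-isolated or satisfies
$\xi\cdot(y-x)\ge\varepsilon$.
\item[$(P'_H)$] Suppose $\inf_{E\in\cE}\diam E=0$. Then there are a finite
$\cE_0\subset\cE$ and $C>0$ as follows. For all $X$ and $x\in X$, some $y\in X$
with $|y-x|\le C$ and $\ell(y)\ge\ell(x)-C$ is $\cE_0$-isolated.
\end{itemize}
Both are trivial for $H=\{0\}$. Note that if $s=|x-x_0|\ge C^2/\varepsilon$ and
$\xi=(x_0-x)/s$, the second alternative in $(P_H)$ gives
\begin{equation}\label{eq:closer}
|y-x_0|^2\le s^2-2\varepsilon s+C^2\le s^2-\varepsilon s .
\end{equation}

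\emph{$(P')$ for the hyperplanes of $H$ implies $(P_H)$.} Fix $\xi$ and let
$H'=H\cap\xi^\perp$. Apply $(P'_{H'})$ to the family of all $E^\xi-e$, where
$E\in\cE$ and $e\in E^\xi$, and to the point $0$ of $(X-x)\cap H'$. We obtain a
set $E$, from a finite family independent of $X$ and $x$, and a translate
$a+E^\xi\subset x+H'$ that meets $X$ in a single point $y'$. Moreover $|y'-x|$
and $\ell(x)-\ell(y')$ are bounded above. If $a+E$ contains no other point of
$X$, take $y=y'$. Otherwise take for $y$ another such point. It lies in
$a+(E\setminus E^\xi)$, so $\xi\cdot(y-x)\ge2\varepsilon$ for a fixed
$\varepsilon>0$. This settles the given $\xi$, with some constant $C$. The same
$y$ serves all unit $\xi'$ with $|\xi'-\xi|<\varepsilon/C$, and compactness of
the sphere gives $(P_H)$.

\emph{$(P_H)$ implies $(P'_H)$.} Take $\cE_0,C,\varepsilon$ from $(P_H)$ and
put $A=3C/\varepsilon$. As $\ell$ is generic, for each $w$ the function
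$\gamma\mapsto\ell(\gamma)-w\cdot\gamma$ is injective on every $E\in\cE$ of
small enough diameter. By compactness there are a finite $\cE_1\subset\cE$ and
$\varepsilon_1>0$ such that, for each $|w|\le A$, its values at distinct points
of some $E\in\cE_1$ differ by at least $\varepsilon_1$. Let $D$ bound the
diameters in $\cE_1$. Choose $b\ge C^2/\varepsilon$ with
$AD^2/(2b)<\varepsilon_1$.

Given $x\in X$, let $\phi(z)=A\sqrt{b^2+|z-x|^2}$. Its gradient has norm at
most $A$ and its Hessian has norm at most $A/b$. Let $p$ maximize $\ell-\phi$
on the finite set $\{z\in X:|z-x|\le b+D\}$. Then $\ell(p)\ge\ell(x)$. Put
$s=|p-x|$.

If $s\ge b$, apply $(P_H)$ at $p$ with $\xi=(x-p)/s$. In the second
alternative, \eqref{eq:closer} would give $|y-x|<s$ and
$\phi(p)-\phi(y)\ge A\varepsilon/(2\sqrt2)>C$, against the choice of $p$. So
$y$ is $\cE_0$-isolated.

If $s<b$, take the set $E\in\cE_1$ that corresponds to $w=\nabla\phi(p)$.
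Translate it so that the minimum of $\ell(\gamma)-w\cdot\gamma$ is attained at
$p$. Every other point $y$ of this translate satisfies $|y-x|\le b+D$ and
\[
(\ell-\phi)(y)-(\ell-\phi)(p)\ge\varepsilon_1-AD^2/(2b)>0 .
\]
So $y\notin X$, and $p$ is $\cE_1$-isolated. This proves $(P'_H)$ with the
family $\cE_0\cup\cE_1$ and the constant $b+D+C$.

Finally take $H=\R^{2d}$, $X=\Lambda$, and let $\cE$ be the family of all
relations. Lemma \ref{lem:tube} gives the hypothesis of $(P_H)$, and no point
of $\Lambda$ is $\cE$-isolated. By \eqref{eq:closer} with $x_0=0$, every
$\lambda\in\Lambda$ with $|\lambda|\ge C^2/\varepsilon$ admits
$\lambda'\in\Lambda$ with $|\lambda'|\le|\lambda|-\varepsilon/2$ and
$\ell(\lambda)\le\ell(\lambda')+C$. After at most $2|\lambda|/\varepsilon$ such
steps we reach the finite set $\Lambda\cap B_{C^2/\varepsilon}$.
\end{proof}

For $y\in\R^{2d}$ define $\ell_y\in\cH$ by $\ell_y(\gamma)=4\pi y\cdot\gamma$.
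We now use \eqref{eq:rank} again to improve linear growth to boundedness,
modulo the $\ell_y$.

\begin{lemma}\label{lem:bounded}
There is a subspace $\cH_0\subset\cH$ of dimension $n-2d$ such that
$\cH=\cH_0\oplus\{\ell_y:y\in\R^{2d}\}$ and every $\ell\in\cH_0$ is bounded on
$\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cone}, the coordinates in $\Z^n$ of $\lambda\in\Lambda$ are
$O(1+|\lambda|)$. In particular $\#(\Lambda\cap B_r)=O(r^n)$ as $r\to\infty$.
Therefore
\[
G(\zeta)=\sum_{\lambda\in\Lambda}c_\lambda g(\lambda)e^{\zeta(\lambda)},\qquad
\zeta=\ell+i\tau\in\cH+i\cH=\mathbb C^n,
\]
is a nonzero entire function, $2\pi\Z^n$-periodic in $\tau$. Let $\cM(\ell)$ be
the maximum and $\cN(\ell)$ the mean of $\log|G(\ell+i\tau)|$ over $\tau$. For
some $A>0$ we have $\cN(\ell)\le\cM(\ell)\le A(1+|\ell|^2)$. The Ronkin
function $\cN$ is finite and convex, since it is plurisubharmonic in $\zeta$,
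independent of $\tau$ and not identically $-\infty$. In particular $\cN$ and
$\cM$ are bounded below by an affine function.

\emph{Step 1: $\cN$ splits.} Define $K_\zeta(u,v)$ by the last expression in
\eqref{eq:K}, with $c_\lambda e^{\zeta(\lambda)}$ in place of $c_\lambda$.
Explicitly,
\[
K_\zeta(u,v)=e^{-\pi i[u,v]}\,g(y)\,
G\big(\zeta+\ell_y-2\pi i[u+v,\cdot]\big),\qquad y=\tfrac{u-v}2 .
\]
For $\zeta=i\tau$ this is $K_{\theta F}(u,v)$ with $\theta=e^{i\tau}$. Hence
\[
K_\zeta(2y,0)\,K_\zeta(0,-2y')=K_\zeta(2y,-2y')\,K_\zeta(0,0)
\]
holds for imaginary $\zeta$, and by analytic continuation for all $\zeta$. Take
logarithms of the moduli and average over $\tau$. We find that the continuous
function $y\mapsto\cN(\ell+\ell_y)-2\pi|y|^2-\cN(\ell)$ is additive. So, for
some $\beta(\ell)\in\R^{2d}$,
\begin{equation}\label{eq:split}
\cN(\ell+\ell_y)=\cN(\ell)+2\pi|y|^2+y\cdot\beta(\ell).
\end{equation}
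Thus $\cN(\ell)\pm k\,y\cdot\beta(\ell)$ is convex in $\ell$ for every $k>0$.
Dividing by $k$ and letting $k\to\infty$, we see that $\beta$ is affine. Also
\[
\cN(0)+y\cdot\beta(0)\le\log\sum_\lambda|c_\lambda|g(\lambda-y)
\le C\log(2+|y|),
\]
so $\beta(0)=0$ and $\beta$ is linear. Now
$\cN(\ell_y)=\cN(0)+2\pi|y|^2$, and \eqref{eq:split} gives
$\beta(\ell_y)=4\pi y$. So $\cH_0=\ker\beta$ is a complement of the required
dimension.

\emph{Step 2: $\cN$ controls the coefficients.} Let $\kappa_1$ be the standard
Gaussian measure on $\R^n$. Its image on $\R^n/2\pi\Z^n$ dominates $a$ times
the normalized Haar measure, for some $0<a<1$. The measure
$\kappa_1\otimes\kappa_1$ is radial on $\mathbb C^n$, so the sub-mean value
inequality for $\log|G|$ gives
\[
\cM\le\big(a\cN+(1-a)\cM\big)*\kappa_1 .
\]
We iterate this. Since $\cM$ grows at most quadratically,
$(1-a)^k\cM*\kappa_1^{*k}\to0$ pointwise, and so
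\[
\cM\le\cN*\kappa,\qquad\kappa=\sum_{k\ge1}a(1-a)^{k-1}\kappa_1^{*k}.
\]
Here $\kappa$ is a symmetric probability measure with finite second moment. Let
$\kappa_0$ be its image under the projection onto $\cH_0$ along $\{\ell_y\}$.
For $\ell\in\cH_0$, \eqref{eq:split} gives
$(\cN*\kappa)(\ell+\ell_y)=(\cN*\kappa_0)(\ell)+2\pi|y|^2+C_0$ with a constant
$C_0$. On the other hand, each Fourier coefficient of $G(\ell+\ell_y+i\,\cdot)$
is at most its maximum modulus, so
\[
\log|c_\lambda|-2\pi|\lambda|^2+\ell(\lambda)+4\pi y\cdot\lambda
\le\cM(\ell+\ell_y).
\]
Taking $y=\lambda$ we obtain
\begin{equation}\label{eq:coef}
\log|c_\lambda|+\ell(\lambda)\le(\cN*\kappa_0)(\ell)+C_0,\qquad
\lambda\in\Lambda,\ \ell\in\cH_0 .
\end{equation}

\emph{Step 3: $\cN$ grows linearly on $\cH_0$.} Given $\ell_0\in\cH_0$, let
$\ell$ maximize $\cN(\ell)-2A|\ell-\ell_0|^2$ on $\cH_0$. Compare the values at
$\ell$ and $\ell+h$ and integrate in $h$. By the symmetry of $\kappa_0$,
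\[
(\cN*\kappa_0)(\ell)\le\cN(\ell)+C_1,\qquad C_1=2A\int|h|^2\,d\kappa_0(h).
\]
Fix $r$, independent of $\ell_0$, with
$e^{C_0+C_1}\sum_{|\lambda|>r}g(\lambda)\le\frac12$. By \eqref{eq:coef},
\[
e^{\cN(\ell)}\le\sum_\lambda|c_\lambda|g(\lambda)e^{\ell(\lambda)}
\le\sum_{|\lambda|\le r}|c_\lambda|e^{\ell(\lambda)}+\tfrac12e^{\cN(\ell)} .
\]
The last sum has finitely many terms. So $\cN(\ell)\le C_2(1+|\ell|)$ with
$C_2$ independent of $\ell_0$, and
\[
\cN(\ell_0)\le C_2(1+|\ell|)-2A|\ell-\ell_0|^2\le C_2|\ell_0|+C_3 .
\]
Finally apply \eqref{eq:coef} to $\pm t\ell_0$ and let $t\to\infty$. This gives
$|\ell_0(\lambda)|\le C_2|\ell_0|$ for all $\lambda\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Let $\cL=\{\gamma\in\Gamma:\ell(\gamma)=0\text{ for all }\ell\in\cH_0\}$. On
$\cL$ each coordinate of $\Z^n$ agrees with some $\ell_y$, so $\cL$ is discrete
in $\R^{2d}$.

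For every relation $E$, the set $E-E$ contains a nonzero point of $\cL$.
Otherwise some $\ell\in\cH_0$ is injective on $E$; let $e$ be its minimum point
there. For each $\lambda\in\Lambda$ the set $\lambda-e+E$ contains another
point of $\Lambda$, at which $\ell$ is larger by at least a fixed amount. This
contradicts Lemma \ref{lem:bounded}.

If $\cL$ were orthogonal to a unit vector $\xi$, a thin tube around $\R\xi$
would meet $\cL$ only at $0$, against Lemma \ref{lem:tube}. So $\cL$ is a
lattice. By dimension, $\cH_0$ is all of $\operatorname{Hom}(\Gamma/\cL,\R)$.
As $\Gamma/\cL$ is finitely generated, Lemma \ref{lem:bounded} shows that the
image of $\Lambda$ in it is finite.

Let $\eta$ range over the span of $\{\rho(2\gamma)\mu:\gamma\in\cL\}$. The
measures $W(\eta,\nu)$ are supported in $\Lambda+\cL$, which has finitely many
points in $B_R$. By Lemma \ref{lem:unique}(a) the masses at these points
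determine $\eta$. So $\mu$ is $2\cL$-finite. The same holds for $\nu$, by
Lemma \ref{lem:unique}(a) for $W(\nu,\mu)=\overline F$. We conclude by Lemma
\ref{lem:alg}(a),(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lem:alg}(c) gives (iv)$\Rightarrow$(iii) and the statement about
measures. The implication (iii)$\Rightarrow$(i) is clear, and
(i)$\Rightarrow$(ii) follows from \eqref{eq:ud} with a larger $N$. Proposition
\ref{prop:core} gives the statement about $M^\infty$, as well as
(ii)$\Rightarrow$(iv) for measures.

It remains to prove (ii)$\Rightarrow$(iv) in general. Write
$F=W(\mu,\nu)=\sum_\lambda P_\lambda(\partial)\delta_\lambda$, and let $m$ be
the largest degree of the polynomials $P_\lambda$. Choose $w\in\R^{2d}$ at
which the homogeneous part of degree $m$ of some $P_\lambda$ is nonzero. For
real $t,t'$ put
\[
F_{t,t'}=\sum_\lambda e^{2\pi it'w\cdot\lambda}
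P_\lambda(\partial-2\pi itw)\,\delta_\lambda .
\]
Then $F_{t,t}=e^{2\pi itw\cdot z}F$ is decomposable. For fixed test functions,
the difference of the two sides of \eqref{eq:rank} for $F_{t,t'}$ is a finite
sum $\sum_kt^ka_k(t')$. By (ii) each $a_k$ is an absolutely convergent
trigonometric series. The sum vanishes for $t=t'$, so the last nonzero $a_k$
would tend to $0$ at infinity. This is impossible for an almost periodic
function. Hence all $a_k$ vanish, and $F_{t,0}$ is decomposable.

Consequently the polynomial $F(s)=s^mF_{1/s,0}=\sum_{k=0}^ms^kF_k$ is
decomposable for every real $s$. Each $F_k$ is supported in $\Lambda$, we have
$F_m=F$, and $F_0$ is a nonzero measure with $|F_0|$ tempered. Choose
$f_0,h_0\in\cS(\R^d)$ with $Q_{F_0}(f_0,h_0)\ne0$ and $Q_{F_m}(f_0,h_0)\ne0$.
Define $\mu_k,\nu_k\in\cS'(\R^d)$ by
\[
\langle\mu_k,f\rangle=Q_{F_k}(f,h_0),\qquad
\langle h,\nu_k\rangle=Q_{F_k}(f_0,h).
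\]
Then $\mu_m,\nu_m$ are nonzero multiples of $\mu,\nu$. The functions $W(f,h)$
span a dense subspace of $\cS(\R^{2d})$, so \eqref{eq:rank} and Moyal's formula
give
\[
W\Big(\sum_ks^k\mu_k,\ \sum_ks^k\nu_k\Big)=Q_{F(s)}(f_0,h_0)\,F(s).
\]
Thus $\sum_{i+j=k}W(\mu_i,\nu_j)$ has discrete support for every $k$, and
$W(\mu_0,\nu_0)$ is a nonzero multiple of $F_0$. By Proposition
\ref{prop:core}, after applying one metaplectic operator to all $\mu_k,\nu_k$
we may assume $\mu_0,\nu_0\in\cC^*(\Z^d)$.

Suppose that $\mu_i,\nu_i\in\cC^*(\Z^d)$ for $i<k$. By Lemma \ref{lem:alg}(c),
$W(\mu_k,\nu_0)+W(\mu_0,\nu_k)$ has discrete support. Fix $j$ and a polynomial
$P\ne0$ with $P(\rho_j)\mu_0=0$. By \eqref{eq:cov}, applying $P(\rho_j)$ to the
first entry of $W$ amounts to a finite combination of translations and
modulations on $\R^{2d}$. Hence $W(P(\rho_j)\mu_k,\nu_0)$ has discrete support,
and $P(\rho_j)\mu_k\in\cC^*(\Z^d)$ by Lemma \ref{lem:alg}(d). So a nonzero
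polynomial in $\rho_j$ annihilates $\mu_k$. As $j$ is arbitrary,
$\mu_k\in\cC^*(\Z^d)$, and by conjugation $\nu_k\in\cC^*(\Z^d)$. The case $k=m$
is (iv).
\end{proof}

\section{The proof of Theorem \ref{th:product}}\label{sec:product}

We need a uniform bound on the gaps in the support of a distribution with
discrete spectrum. For measures, closely related interpolation arguments appear
in \cite{LO} and \cite[Section 3]{AK}.

\begin{lemma}\label{lem:gap}
Let $B\subset\R^d$ be discrete, $N\ge0$ and $\varepsilon>0$. There is $R>0$
with the following property. If $m$ has the form \eqref{eq:ud}, the points of
$T$ are at least $\varepsilon$ apart, $\supp\widehat m\subset B$, and $m$
vanishes on a ball of radius $R$, then $m=0$.
\end{lemma}

\begin{proof}
We may assume that the ball is $B_R$. Let $c$ be the supremum in \eqref{eq:ud}.
For $|\alpha|\le N$ choose $h_\alpha$ with $\widehat{h_\alpha}\in\cD(B_1)$ and
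$h_\alpha^{(\alpha)}(0)=1$, whose other derivatives of order at most $N$ vanish
at $0$. Put $f_\alpha(x)=k^{-|\alpha|}h_\alpha(kx)$. If $k$ is large in terms
of $N$ and $\varepsilon$, then for $t\in T$
\begin{align*}
|m*f_\alpha(t)-c_t^\alpha|
&\le c(1+|t|)^N\sum_{t'\in T\setminus\{t\}}\ \sum_{|\beta|\le N}
(1+|t-t'|)^N|f_\alpha^{(\beta)}(t-t')|\\
&\le\tfrac c2(1+|t|)^N .
\end{align*}
The function $m*f_\alpha$ is $O((1+|x|)^N)$ and has spectrum in the finite set
$B\cap B_k$. So it lies in a fixed finite-dimensional space of exponential
polynomials, on which all norms are equivalent. Hence
\[
\tfrac c2\le\max_\alpha\sup_x(1+|x|)^{-N}|m*f_\alpha(x)|
\le C\max_\alpha\sup_{B_1}|m*f_\alpha| .
\]
Since $m$ vanishes on $B_R$, the right side is at most $c/4$ for $R$ large,
independently of $m$. Thus $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:product}]
Sufficiency and the statement about measures follow from Lemma
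\ref{lem:alg}(c) by a linear change of variable.

Suppose that $\supp W(\mu,\nu)\subset A\times B$ with $A,B$ discrete. Let
$S_\mu,S_\nu$ be the supports of $\mu,\nu$. By \eqref{eq:supp},
$S_\mu+S_\nu\subset2A$. For $a\in\frac12(S_\mu+S_\nu)$ put
\[
T_a=\{t:\ a+\tfrac t2\in S_\mu,\ a-\tfrac t2\in S_\nu\}.
\]
Test $\mu(x+\frac t2)\overline{\nu(x-\frac t2)}$ in $x$ against a suitable
function supported near $a$. This yields a distribution $m_a\ne0$ with
$\supp m_a\subset T_a$ and $\supp\widehat{m_a}\subset B$. Since
$T_a-T_a\subset4(A-a)$, the set $T_a$ is u.d. So $m_a$ has the form
\eqref{eq:ud}, with $N$ depending only on $\mu$ and $\nu$.

Lemma \ref{lem:gap} for one value of $a$ shows that $S_\nu$ meets every ball of
some radius $R_0$. Given $s_1,s_2\in S_\mu$ with $|s_1-s_2|\le r$, choose
$s\in S_\nu$ with $|s_1+s|<R_0$. Both $s_1+s$ and $s_2+s$ lie in the finite set
$2A\cap B_{R_0+r}$. Hence $S_\mu-S_\mu$ is discrete.

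The sets $T_a\subset2(S_\mu-a)$ therefore have a common separation constant,
and Lemma \ref{lem:gap} applies with one $R$ for all $a$. Choosing $t\in T_a$
with $|t-2a|<R$, we get
\[
2a=(a+\tfrac t2)+(a-\tfrac t2)\in S_\mu+Z,\qquad Z=S_\nu\cap B_R .
\]
The set $Z$ is finite, because $S_\nu$ lies in a translate of $2A$. So
$S_\mu+Z$ has a discrete difference set, and its subset $S_\mu+S_\nu$ is u.d.
The same holds for $\widehat\mu$ and $\widehat\nu$. By \eqref{eq:supp}, the
support of $W(\mu,\nu)$ is u.d.

By Theorem \ref{th:main}, $\mu$ and $\nu$ are $\cL$-finite for a symplectic
image $\cL$ of $\Z^{2d}$. Let $\nu_1\in V_\nu$ be a joint eigenvector of the
commuting operators $\rho(\gamma)$, $\gamma\in\cL$. By \eqref{eq:cov}, the
support of $W(\mu,\nu_1)\ne0$ is $\frac12\cL$-periodic and lies in finitely
many translates of $A\times B$. So the projections $L,L'$ of $\cL$ on the two
factors $\R^d$ are discrete. They are then lattices, and $\cL$ has finite index
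in $L\times L'$. The form $[\cdot,\cdot]$ is thus rational on $L\times L'$, so
$L'$ is commensurable with the dual lattice $L^*$. Hence $\mu$ and $\nu$ are
$(L\times L^*)$-finite. Lemma \ref{lem:alg}(b) and a linear change of variable
give $\mu,\nu\in\cC^*(L)$.
\end{proof}

\section{The proof of Theorem \ref{th:example}}\label{sec:example}

It is enough to treat $d=1$, since we can then take the tensor product with the
Dirac comb of $\Z^{d-1}$. The idea is that a gap of $\mu$ around $x_0$ lets us
modify $\mu$ near $-x_0$ without changing $W(\mu)$ near the origin. We use this
freedom to open a longer gap in $\widehat\mu$, and then repeat.

For $N\in\mathbb N$ let $\cP_N$ be the finite-dimensional space of
distributions fixed by $\rho(N,0)$ and $\rho(0,N)$. These are the $N$-periodic
measures on $\frac1N\Z$. The space is invariant under $\cF$, and
$\cP_N\subset\cP_{N'}$ when $N$ divides $N'$. For $\mu\in\cP_N$, \eqref{eq:cov}
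shows that $W(\mu)$ is fixed by multiplication with $e^{4\pi iNx}$ and
$e^{4\pi iN\omega}$, so it is a measure on $\frac1{2N}\Z^2$. We use the norm
\[
\|\mu\|_*=\sup_{z\in\R^2}(1+|z|)^{-1}|\langle\mu,\rho(z)\varphi\rangle| .
\]
It defines a weighted modulation space, which is complete and continuously
embedded in $\cS'$ \cite[Chapter 11]{Gro}. This space contains every $\cP_N$,
and $\cF$ acts on it isometrically. For $2\le R\le N/4$, let $\cP_N(R)$ be the
set of $\mu\in\cP_N$ that vanish on $(N/4-R,N/4+R)$.

\begin{lemma}\label{lem:step}
Let $\mu\in\cP_N(R)$, $R'\ge2$ and $\varepsilon>0$. There are $N'\ge4R'$ and
$\eta\in\cP_{N'}$ such that $\|\eta\|_*<\varepsilon$,
$\cF(\mu+\eta)\in\cP_{N'}(R')$, and $W(\mu+\eta)=W(\mu)$ on $B_{(R-1)/2}$.
\end{lemma}

\begin{proof}
Let $I=(-N/4-1,-N/4+1)$. For $h\in\cD(I)$, write its $N$-periodization as
$\sum_jb_j(h)e^{2\pi ijx/N}$. For a multiple $N'$ of $4N$ put
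\[
\eta=e^{2\pi iN'x/4}\Big(\sum_jb_j(h)e^{2\pi ijx/N}\Big)
\frac1{N'}\sum_{k\in\Z}\delta_{k/N'} .
\]
Then $\eta\in\cP_{N'}$, $\supp\eta\subset I+N\Z$, and
$\widehat\eta=\sum_{j,k}b_j(h)\,\delta_{N'/4+j/N+kN'}$. Since $\widehat\mu$ is
$N$-periodic, $\widehat\mu+\widehat\eta$ vanishes on $(N'/4-R',N'/4+R')$
provided
\begin{equation}\label{eq:system}
\sum_{k\in\Z}b_{j+kNN'}(h)=-\widehat\mu(\{j/N\}),\qquad|j|<NR'.
\end{equation}
The functionals $b_j$, $|j|<NR'$, are linearly independent on $\cD(I)$. Fix a
finite-dimensional subspace on which they are coordinates. On this subspace the
left side of \eqref{eq:system} tends to $b_j(h)$ as $N'\to\infty$. So for large
$N'$ the system has a solution $h$ there, and $h$ stays bounded as
$N'\to\infty$.

Let $D(\omega)$ be the distance from $\omega$ to $N'/4+N'\Z$. The formula for
$\widehat\eta$ gives
\[
|\langle\eta,\rho(x,\omega)\varphi\rangle|
\le C\sum_j\frac{|b_j(h)|}{1+D(\omega-j/N)} .
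\]
As $(1+|\omega|)(1+|j|)(1+D(\omega-j/N))\ge N'/4$, we get
$\|\eta\|_*\le\frac{4C}{N'}\sum_j(1+|j|)|b_j(h)|$, which tends to $0$.

Finally, neither $\supp\mu+\supp\eta$ nor $\supp\eta+\supp\eta$ meets
$(1-R,R-1)$. For the second set this uses $N/2-2\ge R-1$. By \eqref{eq:supp},
the terms $W(\mu,\eta)$, $W(\eta,\mu)$ and $W(\eta)$ vanish where
$|x|<(R-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
Start with $\mu_0=\sum_k\delta_{8k}\in\cP_8(2)$. Since $\cF$ rotates Wigner
transforms, Lemma \ref{lem:step} applied to $\cF^j\mu_j$ gives inductively
distributions $\mu_j$ with
\[
\cF^j\mu_j\in\cP_{N_j}(j+2),\qquad
W(\mu_{j+1})=W(\mu_j)\ \text{ on }B_{(j+1)/2}.
\]
Each $W(\mu_j)$ has the same nonzero mass at the origin, so $\mu_j\ne0$. As
$\cF^j\mu_j$ vanishes on an interval of length $2j+4$, the distribution $\mu_j$
lies outside the closed set $\cP_1\cup\dots\cup\cP_{j+1}$. Let $d_j>0$ be its
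distance from that set in the norm $\|\cdot\|_*$. At each step we require
\[
\|\mu_{j+1}-\mu_j\|_*\le2^{-j-2}\min(d_0,\dots,d_j).
\]
Then $\mu_j$ converges to some $\mu\in\cS'(\R)$ with
$\|\mu-\mu_j\|_*\le d_j/2$ for all $j$. In particular $\mu$ belongs to no
$\cP_N$. Moreover $W(\mu)=W(\mu_j)$ on $B_{(j+1)/2}$, so $W(\mu)$ is a measure
with discrete support contained in $\Q^2$.

Suppose this support were u.d. By Theorem \ref{th:main}(iii) it would generate
a finitely generated subgroup of $\Q^2$, and so lie in some $\frac1{2N}\Z^2$.
For $\gamma=(N,0)$ and $\gamma=(0,N)$, \eqref{eq:cov} would give
$\rho(\gamma)\mu\otimes\overline{\rho(-\gamma)\mu}=\mu\otimes\overline\mu$.
Then $\rho(\gamma)\mu=a\mu$ with $|a|=1$, and the same identity gives $a^2=1$.
This means $\mu\in\cP_{2N}$, a contradiction.
\end{proof}

\section{The matrix-Wigner transform}\label{sec:matrix}

Let $T$ be an invertible real $2d\times2d$ matrix. As in \cite{BFGO,BFGO2}, put
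$W_T(\mu,\nu)=\cF_2\big((\mu\otimes\overline\nu)\circ T\big)$, where $\cF_2$ is
the Fourier transform in the last $d$ variables. We assume that
\[
T^{-1}=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad\det A\ne0,\quad\det B\ne0,
\]
and we write $\mu_A=\mu\circ(2A)^{-1}$ and $\nu_B=\nu\circ(2B)^{-1}$. This
covers the ambiguity function and the short-time Fourier transform.

\begin{corollary}\label{cor:matrix}
Let $\mu,\nu\in\cS'(\R^d)$ be nonzero.
\begin{itemize}
\item[(a)] $W_T(\mu,\nu)$ has u.d.\ support if and only if
$U\mu_A,U\nu_B\in\cC^*(\Z^d)$ for some metaplectic operator $U$.
\item[(b)] $W_T(\mu,\nu)$ is supported in a product of two discrete subsets of
$\R^d$ if and only if $\mu\in\cC^*(A^{-1}L)$ and $\nu\in\cC^*(B^{-1}L)$ for
some lattice $L$.
\end{itemize}
In both cases $W_T(\mu,\nu)$ is a measure if and only if $\cC^*$ can be
replaced by $\cC$.
\end{corollary}

\begin{proof}
Let $P=\frac12(CA^{-1}+DB^{-1})$ and $Q=\frac14(CA^{-1}-DB^{-1})$. Then
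\[
T(x,Px+Qs)=\big((2A)^{-1}(x+\tfrac s2),\ (2B)^{-1}(x-\tfrac s2)\big),
\]
as one checks by applying $T^{-1}$. In particular $Q$ is invertible. The
substitution $t=Px+Qs$ gives, for Schwartz functions and then by continuity,
\[
W_T(\mu,\nu)(x,\omega)=|\det Q|\,e^{-2\pi i\omega\cdot Px}\,
W(\mu_A,\nu_B)(x,Q^{\rm t}\omega).
\]
Now apply Theorems \ref{th:main} and \ref{th:product}.
\end{proof}

\begin{remark}{\rm
The matrices of \cite[Theorem 2]{BFGO2} are those with $B=-A$. For them, part
(b) gives \eqref{eq:comb} without assuming that either factor is u.d. The
hypothesis on $A$ and $B$ cannot be omitted. For
$T=\operatorname{diag}({\rm Id},-{\rm Id})$ one has
$W_T(\mu,\mu)=\mu\otimes\overline{\widehat\mu}$, and the examples of
\cite{Fav,KS} show that $\mu$ need not have the form \eqref{eq:comb}.}
\end{remark}

\end{document}
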